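\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{principle}{Principle}
\newtheorem*{flowbox}{Flow-box Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\pa{\partial}
\def\bbR{{\mathbb R}}
\def\gO{{\mathfrak O}}

\title[Operators and triangular fields]
      {Natural operators and triangular vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M.~Markl proved, by means of graph complexes, that in dimensions $\geq d$
the $d$-linear natural operators from vector fields to vector fields form
the multilinear part of the free Lie algebra on $d$ generators. We give a
short proof of this theorem, in the same range of dimensions, using only
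the flow-box theorem and linear algebra. The same argument rules out
operators with values in functions.
\end{abstract}

\maketitle

\section*{Introduction}

The aim of this note is to obtain Markl's classification of natural
operators on vector fields~\cite[Theorem~5.1]{markl} without computing any
cohomology. That theorem says that, in dimensions $\geq d$, every
$d$-linear natural operator from vector fields to vector fields is a
combination of iterated Lie brackets, and that these brackets satisfy no
relations beyond those of a free Lie algebra. We derive it from the
following fact, in which $\pa_i := \pa/\pa x_i$.

\begin{principle}
In dimensions $\geq d$, a $d$-linear natural operator on vector fields is
determined by its values, at the origin, on the tuples
\[
\bigl(\pa_1,\ f_2(x_1)\,\pa_2,\ f_3(x_1,x_2)\,\pa_3,\ \ldots,\
f_d(x_1,\ldots,x_{d-1})\,\pa_d\bigr),
\]
where $f_2,\ldots,f_d$ are monomials.
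\end{principle}

One proves this by straightening the arguments one after another.
Rescaling the coordinates then shows that at most $(d-1)!$ of these values
can be nonzero. On the other hand, it is easy to exhibit $(d-1)!$ linearly
independent iterated brackets, and the theorem follows.

The problem of listing invariant operators is an old one; see Kirillov's
survey~\cite{kirillov}. Markl's proof uses classical invariant theory to
identify the operators with the degree zero cohomology of a graph complex.
It disposes of graphs with wheels by a filtration argument, and of trees
by his earlier description of the Lie elements in free pre-Lie
algebras~\cite{markl-prelie}. V.~Dotsenko and
A.~Khoroshkin~\cite{dotsenko-khoroshkin} later placed that description in
the framework of operadic twisting and computed the homology of the
twisted pre-Lie operad. Related stable homology computations for Lie
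algebras of vector fields, which go back to D.~Fuchs, are treated
in~\cite{dotsenko}. At the other end of the range of dimensions, Dotsenko,
F.~Mashurov and B.~Sartayev~\cite{dms} have recently shown that all
invariant multilinear operations on vector fields on the line are Lie
polynomials. Our proof uses none of these results.

Its ingredients are classical. Reducing an operator to an equivariant map
on jets, exploiting homogeneity, and straightening a single vector field
are standard methods of the theory of natural operators~\cite{kms}. Test
fields like ours are used to separate elementary differentials in the
theory of Butcher series~\cite[Section~II.2]{hnw}, and the basis of
left-normed brackets is well known~\cite{reutenauer}. What we have not met
in the literature is the repeated straightening that proves the Principle,
and the resulting bound on the number of operators.

Section~\ref{s1} fixes the definitions. The Principle and the bound
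$(d-1)!$ are proved in Section~\ref{s2}. In Section~\ref{s3} we deduce
Markl's theorem (Theorem~\ref{main}) and its two
companions~\cite[Corollaries~5.3 and~5.7]{markl}. Operators involving a
connection, a separate topic of~\cite{markl}, are not considered here.

\section{Natural operators}
\label{s1}

A natural operator is given by one and the same formula in all coordinate
systems. The model is the Lie bracket
$[X,Y] = \sum_{i,j}(X^i\pa_iY^j - Y^i\pa_iX^j)\,\pa_j$. The following
definition is that of~\cite[Section~1]{markl}, specialized to vector
fields. Everything is smooth, and the dimension $n$ is fixed.

\begin{definition}
A {\em natural operator\/} $\gO$ assigns to vector fields $X_1,\ldots,X_d$
on any $n$-dimensional manifold a vector field $\gO(X_1,\ldots,X_d)$ on
that manifold. It is required to commute with pull-backs along open
embeddings, and its value at a point must depend only on the $r$-jets of
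the arguments at that point, for some fixed $r$. Natural operators
{\em with values in functions\/} are defined in the same way.
\end{definition}

The {\em local formula\/} of $\gO$ is the map
\[
O(X_1,\ldots,X_d) := \gO(X_1,\ldots,X_d)(0),
\]
defined on germs of vector fields at $0\in\bbR^n$. It determines $\gO$,
because every point of a manifold is the origin of a chart. If $\gO$ is
$d$-linear over $\bbR$, its local formula has the following two
properties, and these are all we shall use.

\begin{itemize}
\item[{\bf N1}]
The map $O$ is $d$-linear and depends only on the Taylor polynomials of
order $r$ of its arguments.
\item[{\bf N2}]
For every germ $\varphi$ of a diffeomorphism of $\bbR^n$ fixing $0$,
\[
O(\varphi_*X_1,\ldots,\varphi_*X_d) = \varphi'(0)\,O(X_1,\ldots,X_d).
\]
For operators with values in functions, the factor $\varphi'(0)$ is
omitted.
\end{itemize}

The only outside result we need is the following textbook
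fact~\cite[Theorem~9.22]{lee}.

\begin{flowbox}
Let $Z$ be a germ of a vector field at $0\in\bbR^m$ with $Z(0)\neq 0$.
There is a germ $\psi$ of a diffeomorphism of $\bbR^m$ fixing $0$ such
that $\psi_*Z$ is the first coordinate vector field.
\end{flowbox}

\section{Natural operators and triangular fields}
\label{s2}

In this section $n\geq d\geq 1$, and $O$ is the local formula of a
$d$-linear natural operator with values in vector fields or in functions.
Monomials have coefficient $1$, and the constant $1$ is a monomial.

\begin{definition}
A tuple $(X_1,\ldots,X_d)$ of vector fields on $\bbR^n$ is
{\em triangular\/} if, for each $i$, $X_i = f_i\pa_i$ with $f_i$ a
monomial in $x_1,\ldots,x_{i-1}$.
\end{definition}

The next statement is the Principle of the Introduction.

\begin{proposition}
\label{triangular}
If $O\neq 0$, then $O$ is nonzero on some triangular tuple.
\end{proposition}

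\begin{proof}
Call a tuple {\em visible\/} if $O$ is nonzero on it. By N2, changes of
coordinates preserve visibility. By N1, if an entry of a visible tuple, or
its Taylor polynomial of order $r$, is a linear combination of some
fields, then one of those fields can take its place without destroying
visibility.

We show by induction on $k = 1,\ldots,d+1$ that some visible tuple
satisfies
\begin{itemize}
\item[$(S_k)$]
for $i<k$, $X_i = f_i\pa_i$ with $f_i$ a monomial in
$x_1,\ldots,x_{i-1}$; for $i\geq k$, $X_i$ has no components along
$\pa_1,\ldots,\pa_{k-1}$.
\end{itemize}
Condition $(S_1)$ is empty, and $(S_{d+1})$ means that the tuple is
triangular.

Let $k\leq d$ and take a visible tuple satisfying $(S_k)$. Put
$y := (x_1,\ldots,x_{k-1})$ and $z := (x_k,\ldots,x_n)$. We shall use only
changes of coordinates of the form $(y,z)\mapsto (y,\psi(z))$, with
$\psi(0)=0$. They preserve $(S_k)$: they fix $X_1,\ldots,X_{k-1}$, which
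are fields on the $y$-space, and they create no $y$-components in the
other fields.

(i) {\em Straightening $X_k$.} The Taylor polynomial of $X_k$ is a sum of
fields $f(y)Z$, where $f$ is a monomial and $Z$ is a vector field on the
$z$-space. We may therefore assume that $X_k = f(y)Z$. We may also assume
that $Z(0)\neq 0$, since otherwise we can write $Z = (Z+\pa_k)-\pa_k$. The
Flow-box Theorem, applied in the $z$-space, gives a change of coordinates
after which $X_k = f(y)\pa_k$.

(ii) {\em Removing the $\pa_k$-components of the later fields.} Expanding
$X_{k+1},\ldots,X_d$ into components, we may assume that $X_i = g_iv_i$
for $i>k$, where $g_i$ is a function of $(y,z)$ and $v_i$ is a constant
vector in the $z$-space. The value
\[
O(X_1,\ldots,X_k,g_{k+1}v_{k+1},\ldots,g_dv_d)
\]
is multilinear, hence continuous, in $v_{k+1},\ldots,v_d$. The $z$-space
has dimension $n-k+1\geq d-k+1$, so a small perturbation of the $v_i$
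makes $\pa_k,v_{k+1},\ldots,v_d$ linearly independent and keeps the tuple
visible. Now apply a linear automorphism $\psi$ of the $z$-space that
fixes $\pa_k$ and sends $v_i$ to $\pa_i$ for $k<i\leq d$. It fixes
$X_k = f(y)\pa_k$ and turns each $X_i$ with $i>k$ into a function times
$\pa_i$. The resulting visible tuple satisfies $(S_{k+1})$.
\end{proof}

\begin{proposition}
\label{bound}
For $n\geq d\geq 1$, the space of $d$-linear natural operators with values
in vector fields has dimension at most $(d-1)!$. The space of those with
values in functions is zero.
\end{proposition}

\begin{proof}
Let $(f_1\pa_1,\ldots,f_d\pa_d)$ be triangular and put
$F := f_1\cdots f_d$. The monomial $F$ does not contain $x_d$. The
dilation $x\mapsto (t_1x_1,\ldots,t_nx_n)$, with all $t_j>0$, multiplies
the field $f_i\pa_i$ by $t_i/f_i(t)$. By N1, it multiplies the value of
$O$ on our tuple by $t_1\cdots t_d/F(t)$.

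If $O$ is scalar, N2 says that this value does not change. It can
therefore be nonzero only if $F = x_1\cdots x_d$, which is impossible.
Hence $O=0$ by Proposition~\ref{triangular}.

If $O$ is vector-valued, N2 says that the $j$th component of the value is
multiplied by $t_j$. This component can therefore be nonzero only if
$x_jF = x_1\cdots x_d$, which forces $j=d$ and
\begin{equation}
\label{weight}
f_1\cdots f_d = x_1\cdots x_{d-1}.
\end{equation}
To specify a triangular tuple satisfying~(\ref{weight}) is to choose, for
each $m<d$, the unique index $i\in\{m+1,\ldots,d\}$ such that $x_m$
divides $f_i$. So there are $(d-1)!$ such tuples. By
Proposition~\ref{triangular}, the linear map that sends $O$ to the $d$th
components of its values on these tuples is injective.
\end{proof}

\begin{example}
For $d=2$, the only triangular tuple satisfying~(\ref{weight}) is
$(\pa_1,x_1\pa_2)$. Every bilinear natural operator in dimensions $\geq 2$
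is thus a multiple of the Lie bracket. For $d=3$ there are two tuples,
\[
(\pa_1,\ x_1\pa_2,\ x_2\pa_3) \quad\mbox{and}\quad
(\pa_1,\ \pa_2,\ x_1x_2\pa_3).
\]
On them, $[[X_1,X_2],X_3]$ takes the values $\pa_3$ and $0$, while
$[[X_1,X_3],X_2]$ takes the values $0$ and $-\pa_3$. These two brackets
therefore form a basis of the trilinear natural operators in dimensions
$\geq 3$.
\end{example}

\section{Operations on vector fields}
\label{s3}

We can now prove the classification.

\begin{theorem}[Markl]
\label{main}
Let $n\geq d\geq 1$. On $n$-dimensional manifolds, the $d$-linear natural
operators from vector fields to vector fields are spanned by the iterated
Lie brackets in which each of $X_1,\ldots,X_d$ occurs once. Every linear
relation among these brackets is a consequence of antisymmetry and the
Jacobi identity. The space of these operators has dimension $(d-1)!$.
\end{theorem}

\begin{proof}
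Let $\sigma$ and $\tau$ run over the $(d-1)!$ permutations of
$\{2,\ldots,d\}$. Consider the natural operators
\[
B_\sigma :=
[\cdots[[X_1,X_{\sigma(2)}],X_{\sigma(3)}],\ldots,X_{\sigma(d)}]
\]
and the tuples $C_\tau$ given by $X_1 := \pa_1$ and
$X_{\tau(j)} := x_{j-1}\pa_j$ for $2\leq j\leq d$. The bracket
$[\pa_i,x_{j-1}\pa_j]$ equals $\pa_j$ if $j=i+1$ and vanishes otherwise.
Computing from the innermost bracket outwards, we get
\begin{equation}
\label{dual}
B_\sigma(C_\tau) = \pa_d\ \mbox{ if } \sigma=\tau, \qquad
B_\sigma(C_\tau) = 0\ \mbox{ if } \sigma\neq\tau.
\end{equation}
The $B_\sigma$ are therefore linearly independent. This holds on each
individual $n$-manifold, as one sees by placing the fields $C_\tau$ in a
chart and cutting them off away from its origin. By
Proposition~\ref{bound}, the $B_\sigma$ form a basis of the space of
$d$-linear natural operators. This proves the first and the last
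assertion.

Antisymmetry brings any iterated bracket containing each variable once to
the form $\pm[\cdots[[X_1,A_1],A_2],\ldots,A_m]$, where the $A_i$ are
variables or iterated brackets. If some $A_i$ is a bracket $[A',A'']$, the
Jacobi identity
\[
[U,[A',A'']] = [[U,A'],A''] - [[U,A''],A']
\]
replaces this expression by two of the same form with larger $m$. Since
$m\leq d-1$, the process ends with a combination of the $B_\sigma$. So
antisymmetry and the Jacobi identity reduce every relation to a relation
among the $B_\sigma$, and all coefficients of the latter vanish
by~(\ref{dual}).
\end{proof}

\begin{remark}
The proof also gives the expansion of an operator explicitly.
By~(\ref{dual}), the coefficient of $B_\sigma$ in $\gO$ is the $d$th
component of $O(C_\sigma)$.
\end{remark}

Let us finally drop multilinearity. We say that a natural operator is
{\em polynomial of degree $\leq e$\/} if its local formula is a polynomial
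of degree $\leq e$ in the Taylor coefficients of its arguments.

\begin{corollary}
Let $\gO(X_1,\ldots,X_m)$ be a natural operator on $n$-dimensional
manifolds which is polynomial of degree $\leq n$. If its values are vector
fields, it is given by a unique element of degree $\leq n$ of the free Lie
algebra on $X_1,\ldots,X_m$. If its values are functions, it is a
constant.
\end{corollary}

\begin{proof}
The multihomogeneous components of $\gO$ are the coefficients of the
polynomial $\gO(s_1X_1,\ldots,s_mX_m)$ in the scalars $s_i$, so they are
natural. The component of degree $0$ is a constant. In the vector-valued
case this constant is fixed by all linear changes of coordinates, and so
it vanishes.

Let $P$ be a component of multidegree $(d_1,\ldots,d_m)$, with
$1\leq d := d_1+\cdots+d_m\leq n$. Substitute
$\sum_{j=1}^{d_i}s_{ij}X_{ij}$ for $X_i$ and take the coefficient of
$\prod_{i,j}s_{ij}$. The result is a $d$-linear natural operator
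$\widetilde P$, which becomes $d_1!\cdots d_m!\,P$ when all $X_{ij}$ are
set equal to $X_i$. In the vector-valued case, $\widetilde P$ is a
combination of iterated brackets by Theorem~\ref{main}, and hence so is
$P$. In the scalar case $\widetilde P=0$ by Proposition~\ref{bound}, and
hence $P=0$.

For uniqueness, suppose that an element of degree $\leq n$ of the free Lie
algebra defines the zero operator. Perform the same substitutions, in the
free Lie algebra, on each of its components $P$. Then $\widetilde P$
defines the zero operator, so it is zero in the free Lie algebra by
Theorem~\ref{main}. Therefore $P=0$.
\end{proof}

\end{document}
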